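\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repbrooks}{Corollary \ref{cor:brooks}}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Brooks' theorem for colorings with defect one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all large $\ell$, a graph of maximum degree at most $2\ell$ can be partitioned into $\ell$ induced subgraphs of maximum degree at most one, unless it contains one of two explicit graphs on $2\ell+1$ and $2\ell+2$ vertices. If $\mathrm{P}\neq\mathrm{NP}$, this disproves the conjecture of Correa, Havet and Sereni that $k$-improper $\ell$-coloring is always NP-complete for graphs of maximum degree $(k+1)\ell$. More generally, for $k=1$ and large $\ell$ the problem is solvable in linear time up to maximum degree $2\ell+\sqrt{\ell}/40$, and is NP-complete from $2\ell+3\sqrt{\ell}$ on.
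\end{abstract}
\maketitle

\section{Introduction}

All graphs are finite and simple. We put $[n]=\{1,\ldots,n\}$, write $P_3$ for the path on three vertices, and write $d_A(v)$ for the number of neighbors of $v$ in a set $A$. A vertex coloring is \emph{$k$-improper}, or has \emph{defect} $k$, if no vertex has more than $k$ neighbors of its own color. The least number of colors in such a coloring of $G$ is $\chi_k(G)$. See Wood \cite{Wood} for a survey.

Greedy coloring shows that $\chi_0(G)\le\ell$ when $\Delta(G)<\ell$, and Brooks determined what happens when the degree goes up by one.

\begin{thm}[Brooks \cite{Brooks} 1941]
If $\ell\geq 3$ and $\Delta(G)\le\ell$, then $\chi_0(G)\le\ell$ unless $G$ contains $K_{\ell+1}$.
\end{thm}

Lov\'asz extended the greedy bound to every defect by minimizing the number of monochromatic edges.

\begin{thm}[Lov\'asz \cite{Lovasz} 1966]
If $\Delta(G)<(k+1)\ell$, then $\chi_k(G)\le\ell$.
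\end{thm}

An improper version of Brooks' theorem should therefore describe the graphs with $\Delta(G)\le(k+1)\ell$ and $\chi_k(G)>\ell$. Cowen, Goddard and Jesurum \cite{CGJ} showed that for $\ell=2$ and $k\ge1$ it is NP-hard to recognize these graphs, and asked about more colors. The answers obtained so far have been negative.

\begin{thm}[Correa, Havet and Sereni \cite{CHS} 2009]
If $k\ge1$, $\ell\ge3$ and $\ell+\sqrt{\ell}\le 2k+3$, then it is NP-complete to decide whether a graph with $\Delta(G)\le(k+1)\ell$ has $\chi_k(G)\le\ell$.
\end{thm}

The same authors proved NP-completeness for $k=1$ and $\ell=4$, and conjectured that the problem is NP-complete for all the remaining pairs as well. We show that, on the contrary, there is a Brooks theorem for $k=1$ once $\ell$ is large.

\begin{defn}
The \emph{net} is a triangle with a pendant edge at each vertex. Let $A_\ell$ be the complement of the disjoint union of $K_1$ and $\ell$ copies of $K_2$. Let $B_\ell$ be the complement of the disjoint union of the net and $\ell-2$ copies of $K_2$.
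\end{defn}

\begin{repbrooks}
Let $\ell$ be sufficiently large and $\Delta(G)\le2\ell$. Then $\chi_1(G)\le\ell$ if and only if $G$ contains neither $A_\ell$ nor $B_\ell$ as a subgraph.
\end{repbrooks}

For proper colorings, Molloy and Reed \cite{MR14} showed that $\ell$-colorability is a local property until the maximum degree reaches about $\ell+\sqrt{\ell}$, where the problem becomes NP-complete \cite{EHK}. Our main result is the corresponding statement for defect one. The term $\sqrt\ell$ is optimal up to its constant factor unless $\mathrm{P}=\mathrm{NP}$ (Corollary \ref{cor:complexity}).

\begin{repmain}
Let $\ell$ be sufficiently large, let $j$ be an integer with $0\le j\le\sqrt{\ell}/40$, and let $\Delta(G)\le2\ell+j$. If every subgraph of $G$ with at most $2\ell+2j+2$ vertices has a $1$-improper $\ell$-coloring, then so does $G$.
\end{repmain}

We do not treat $k\ge2$, and we do not compute how large $\ell$ must be.

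The proof rests on Theorem \ref{thm:sparse}, which improves Lov\'asz's bound by a constant factor for graphs with sparse neighborhoods. Its counterpart for proper colorings is due to Molloy and Reed \cite{MR97} and is proved by coloring part of the graph at random. Here we instead weight each coloring according to its number of monochromatic edges, and compare colorings by exchanging an uncolored vertex with one of its neighbors. Moving vertices within a Lov\'asz partition in this manner goes back to Catlin \cite{Catlin}; see Rabern \cite{Rabern} for a version that accounts for the degree of the moved vertex. The induction is a weighted form of Rosenfeld's counting argument \cite{Rosenfeld}, which Pirot and Hurley \cite{PH} used for proper colorings of locally sparse graphs. The separation of sparse and dense parts follows Reed \cite{Reed}, and the last step adapts an argument of Aharoni, Berger and Ziv \cite{ABZ} for strong colorings.

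\section{Partitioning}

Call a set of vertices \emph{thin} if it induces a subgraph of maximum degree at most one. A $1$-improper coloring is thus a partition into thin sets. In such a coloring, a vertex is \emph{matched} if it has a neighbor of its own color, and that neighbor is its \emph{partner}.

\begin{thm}\label{thm:sparse}
For every $\eps\in(0,1)$ there is $\gamma>0$ such that the following holds for all sufficiently large real $D$. If $\Delta(G)\le D$ and every neighborhood in $G$ spans at most $(1-\eps)D^2/2$ edges, then $\chi_1(G)\le(1-\gamma)D/2$.
\end{thm}

\begin{proof}
Let $b>0$ be small in terms of $\eps$ and put
\[
\gamma=b^2,\qquad x=b^{3/2},\qquad \beta=bD,\qquad q=\lfloor(1-\gamma)D/2\rfloor .
\]
In this proof all colorings are $1$-improper and use colors from $[q]$. A coloring with $t$ monochromatic edges has \emph{weight} $x^t$. For $X\subseteq V(G)$, let $Z(X)$ be the total weight of the colorings of $G[X]$, so that $Z(\emptyset)=1$. It suffices to show that
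\begin{equation}\label{eq:ratio}
Z(X)\ge x\beta\, Z(X-v)\qquad\text{whenever } v\in X\subseteq V(G).
\end{equation}

Suppose $X$ is a minimal set for which this fails. Choose $v\in X$ \emph{maximizing} $Z(X-v)$, and put $Y=X-v$ and $N=N(v)\cap X$. Then $Z(Y)>0$ and $Z(X)<x\beta Z(Y)$. Let $\sigma$ be a random coloring of $G[Y]$, chosen with probability proportional to its weight.

If $\tau$ is a partial coloring and $u$ is uncolored, let $W_u(\tau)$ be the total weight of the extensions of $\tau$ to $u$, divided by the weight of $\tau$. Each color contributes $0$, $x$ or $1$ to $W_u(\tau)$. For $u\in N$, write $\sigma-u$ for the restriction of $\sigma$ to $Y-u$, and abbreviate $W_u(\sigma-u)$ to $W_u$. Given $\sigma-u$, the probability that $u$ has a particular color is the contribution of that color divided by $W_u$. By the minimality of $X$,
\begin{equation}\label{eq:harmonic}
\E[1/W_u]\le \frac{Z(Y-u)}{Z(Y)}\le\frac1{x\beta}.
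\end{equation}

\smallskip\noindent\emph{Step 1. Almost every color appears twice on $N$.}
Let $N_i$ be the set of vertices of $N$ with color $i$, and let $n_t$ be the expected number of colors $i$ with $|N_i|=t$. Write $n_1=n_1'+n_1''$, where $n_1'$ counts the colors for which the vertex of $N_i$ is unmatched. Since $n_0+xn_1'=Z(X)/Z(Y)$, we have
\[
n_0<x\beta\qquad\text{and}\qquad n_1'<\beta .
\]

Fix $u\in N$, and consider the event that $u$ is matched and $N_{\sigma(u)}=\{u\}$. On this event, uncolor $u$ and give its color to $v$. This is an injection into the colorings of $G[X-u]$, and it destroys one monochromatic edge. So the event has probability at most $xZ(X-u)/Z(Y)$, which is at most $x$ by the choice of $v$. Hence $n_1''\le xD=\sqrt b\,\beta$ and $n_1\le2\beta$.

From $\sum_t n_t=q$ and $\sum_t tn_t=|N|\le D$ we get
\[
0\le\sum_{t\ge3}(t-2)n_t=|N|-2q+2n_0+n_1\le (b^2D+2)+2x\beta+(1+\sqrt b)\beta\le2\beta .
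\]
In particular $n_3\le2\beta$, and the same estimates give $|N|\ge D-2\beta$. The expected number of $u\in N$ with $|N_{\sigma(u)}|\ne2$ is $n_1+\sum_{t\geq 3}tn_t\le8\beta$.

\smallskip\noindent\emph{Step 2. The two vertices are almost always adjacent.}
Fix nonadjacent $u,u'\in N$, and consider the event that both are matched and $N_{\sigma(u)}=\{u,u'\}$. Uncoloring both and giving their color to $v$ is an injection that destroys two monochromatic edges. So the event has probability at most
\[
x^2\,\frac{Z(X-u-u')}{Z(Y)}\le\frac{x^2}{x\beta}\cdot\frac{Z(X-u)}{Z(Y)}\le\frac x\beta .
\]
The expected number of vertices in such pairs is thus at most $xD^2/\beta=\sqrt b\,D$.

Next we bound the expected number $y$ of unmatched $u\in N$ with $|N_{\sigma(u)}|=2$. Say that $u\in N$ \emph{can enter} the color $i$ if neither $u$ nor any of its neighbors has color $i$. Put $a_u=1/W_u$ if $W_u\ge\sqrt D$, and $a_u=0$ otherwise. Let $I$ be the set of colors $i$ with $|N_i|=1$, let $\lambda_i$ be the sum of $a_u$ over the $u\in N$ that can enter $i$, and put $\Lambda=\E\sum_{i\in I}\lambda_i$.

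For $u\in N$, let $J_u$ be the set of colors that appear on no neighbor of $u$ and on exactly one vertex of $N-u$. Then $y=\sum_u\E[|J_u|/W_u]$. Every color in $J_u$ other than $\sigma(u)$ lies in $I$ and can be entered by $u$. Also $|J_u|\le W_u$, and $\Pr(W_u<\sqrt D)\le\sqrt D/(x\beta)$ by \eqref{eq:harmonic}. Therefore
\begin{equation}\label{eq:first}
\Lambda\ge\sum_{u\in N}\E\big[a_u(|J_u|-1)\big]\ge y-\frac{D^{3/2}}{x\beta}-\sqrt D=y-o(D).
\end{equation}

Now fix distinct $u,u'\in N$ and condition on the restriction $\tau$ of $\sigma$ to $Y-u-u'$. Let $J$ be the set of colors that appear in $\tau$ on no neighbor of $u$ or $u'$ and on exactly one vertex of $N$. Every color of $I$ that both $u$ and $u'$ can enter belongs to $J$. Let $\Omega$ be the total weight of the extensions of $\tau$ to $Y$, divided by the weight of $\tau$. Then $\Omega\le W_u(\tau)W_{u'}(\tau)$. Coloring $u'$ affects the contribution of only one color to $W_u(\tau)$, so $W_u(\tau)\le W_u+1$, and similarly for $u'$. It follows that $a_ua_{u'}\le2/\Omega$.

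On the other hand, for each $i\in J$ we may give both $u$ and $u'$ the color $i$, which creates at most one monochromatic edge and makes $|N_i|=3$. So, given $\tau$, the probability that $u$ and $u'$ lie in a common $N_i$ of size three is at least $x|J|/\Omega$. Summing over ordered pairs, and using $a_u^2\le a_u/\sqrt D$ for the diagonal terms, we obtain
\[
\E\sum_{i\in I}\lambda_i^2\le\frac2x\cdot6n_3+\frac{\Lambda}{\sqrt D}\le\frac{24\beta}x+\frac\Lambda{\sqrt D}.
\]
By the Cauchy--Schwarz inequality, $\Lambda^2$ is at most $n_1\le2\beta$ times this quantity. Hence $\Lambda\le7\beta/\sqrt x+2\beta/\sqrt D$. As $\beta/\sqrt x=b^{1/4}D$, inequality \eqref{eq:first} gives $y\le8b^{1/4}D$.

Call $u\in N$ \emph{good} if $N_{\sigma(u)}$ consists of $u$ and its partner. For $A\subseteq N$, let $g(A)$ be the expected number of good vertices in $A$. With $\delta=30b^{1/4}$, we have shown that
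\[
g(N)\ge (D-2\beta)-8\beta-\sqrt b\,D-2y\ge(1-\delta)D .
\]

\smallskip\noindent\emph{Step 3. This is impossible in a sparse neighborhood.}
Fix $A\subseteq N$. For $u\in N$, let $p_u$ be the probability that $u$ is good and has its partner in $A$. Then $\sum_up_u=g(A)$. Let $K_u$ be the number of extensions of $\sigma-u$ to $u$ for which this event occurs. Then $p_u=\E[xK_u/W_u]$ and $xK_u/W_u\le1$. By Cauchy--Schwarz and \eqref{eq:harmonic},
\[
p_u\le\E\sqrt{xK_u/W_u}\le\sqrt{x\,\E[K_u]\,\E[1/W_u]}\le\sqrt{\E[K_u]/\beta}.
\]
Hence $\sum_u\E[K_u]\ge\beta\sum_up_u^2\ge\beta g(A)^2/D$.

Let $S$ be the set of unmatched $w\in N$ with $N_{\sigma(w)}=\{w\}$, so that $\E|S|=n_1'<\beta$. Apart from $\sigma$ itself, each extension counted by $K_u$ gives $u$ the color of one of its neighbors in $S\cap A$. Therefore
\begin{equation}\label{eq:options}
\frac{\beta g(A)^2}D\le D+\E\sum_{w\in S\cap A}d_N(w).
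\end{equation}

Let $B$ be the set of $w\in N$ with $d_N(w)\le(1-\eps/2)D$. Since $\sum_{w\in N}d_N(w)\le(1-\eps)D^2$, we have $|N\setminus B|\le(1-\eps/2)D$. Choose $b$ so small that $\delta\le\eps^3/100$. Then $g(B)\ge\eps D/4$, and \eqref{eq:options} with $A=B$ gives $\E|S\cap B|\ge\eps^2\beta/16-1$. Now \eqref{eq:options} with $A=N$ gives
\[
(1-\delta)^2\beta D\le D+D\,\E|S|-\frac{\eps D}2\,\E|S\cap B|\le\Big(1-\frac{\eps^3}{32}\Big)\beta D+2D .
\]
Since $(1-\delta)^2\ge1-\eps^3/50$, this is false for large $D$.
\end{proof}

We now prepare an arbitrary graph for coloring. The following notation is in force until the end of the proof of Theorem \ref{thm:main}. Put $\xi=1/2000$ and $\theta=10^{-6}$. Let $\eps>0$ be a sufficiently small absolute constant, and let $\ell$ be sufficiently large in terms of $\eps$. Let $j$ and $G$ satisfy the hypotheses of Theorem \ref{thm:main}, and put $D=2\ell+j$. The constants implied by $O(\cdot)$ do not depend on $\eps$.

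\begin{lem}\label{lem:clusters}
There is a family of disjoint subsets of $V(G)$, called \emph{clusters}, with the following properties, where $H$ is obtained from $G$ by deleting all clusters.
\begin{enumerate}
\item[(a)] Every set of at most $D$ vertices of $H$ spans at most $(1-\eps)D^2/2$ edges.
\item[(b)] Each cluster $C$ has $D\pm O(\eps D)$ vertices, and $O(\eps D^2)$ edges leave it.
\item[(c)] Each vertex of a cluster $C$ has at most $2\xi D$ neighbors outside $C$ and at most $2\xi D$ nonneighbors in $C$.
\item[(d)] Each vertex outside a cluster $C$ has at least $\xi D/2$ nonneighbors in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there is a set $Q$, disjoint from the clusters found so far, that has at most $D$ vertices and spans more than $(1-\eps)D^2/2$ edges. Then $|Q|\ge(1-\eps)D$ and $\sum_{u\in Q}(D-d_Q(u))\le\eps D^2$. In particular, at most $\eps D^2$ edges leave $Q$. Let $C$ be the set of all vertices of $G$ with at least $(1-\xi)D$ neighbors in $Q$. Then $|Q\setminus C|\le\eps D/\xi$ and $|C\setminus Q|\le2\eps D$, which implies (b), (c) and (d). By (c), no vertex of an earlier cluster lies in $C$. Add $C$ to the family and repeat. When the process stops, (a) holds.
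\end{proof}

A cluster is \emph{tight} if at most $D^{1.55}$ edges leave it, and \emph{loose} otherwise. For $v\in V(H)$, let $c(v)$ be the number of neighbors of $v$ that lie in clusters.

We use the Lov\'asz Local Lemma in the following standard form \cite{AS}. Suppose that each bad event has probability at most $\exp(-D^{\alpha})$, for a fixed $\alpha>0$, and is determined by $D^{O(1)}$ members of a family of independent choices. If each choice affects $D^{O(1)}$ bad events and $D$ is large, then all bad events can be avoided.

The next lemma spends a few colors so as to leave every vertex of $H$ strictly below Lov\'asz's threshold.

\begin{lem}\label{lem:start}
There are an integer $m\le D^{8/15}$, a set $U\subseteq V(H)$ and a $1$-improper coloring $\sigma_0\colon U\to[m]$ such that:
\begin{enumerate}
\item[(a)] each $v\in V(H)$ has at most $2(\ell-m)-\frac34c(v)-\sqrt D$ neighbors in $H-U$;
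\item[(b)] for each tight cluster $C$ and each color class of $\sigma_0$, we can delete at most one vertex from the class so that at most $\theta D$ edges join the remainder to $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be given by Theorem \ref{thm:sparse} for $\eps/2$, and put $\delta=\min\{\eps,\gamma\}/6$. Put $\rho=D^{-4/5}$, $d=\rho D=D^{1/5}$ and $s=\lfloor D^{1/3}\rfloor$. Two vertices of $H$ are \emph{rivals} if each has at least $D^{0.9}$ neighbors in the same tight cluster. A vertex has at most $D^{0.1}\cdot D^{0.65}=D^{0.75}$ rivals. Let $t(u,v)$ be the number of common neighbors of $u$ and $v$ in $H$. By Lemma \ref{lem:clusters}(a), $\sum_{u\in N_H(v)}t(u,v)\le(1-\eps)D^2$.

Independently put each vertex of $H$ in at most one of the sets $R_1,\ldots,R_s$, choosing each set with probability $\rho$. We require the following for every $R\in\{R_1,\ldots,R_s\}$, every $v\in V(H)$ and every tight cluster $C$.
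\begin{enumerate}
\item[(i)] $|d_R(v)-\rho d_H(v)|\le\delta d$.
\item[(ii)] Each $u\in N_H(v)$ has at most $\rho\, t(u,v)+\delta d$ common neighbors with $v$ in $R$.
\item[(iii)] $\sum_{u\in N(v)\cap R}t(u,v)/D\le(1-\eps+\delta)d$.
\item[(iv)] The sum of $d_C(u)/D^{0.9}$ over the $u\in R$ with $d_C(u)<D^{0.9}$ is at most $\theta D^{0.1}$.
\item[(v)] The vertex $v$ has at most $D^{0.01}$ rivals in $R$.
\item[(vi)] The set $R$ does not contain $h=\lceil D^{0.16}\rceil$ disjoint pairs of rivals that each meet $N(v)$.
\end{enumerate}
Conditions (i)--(v) concern sums of independent random variables with values in $[0,1]$. The means are at most $d$ in (i)--(iii) and less than one in (iv) and (v). By the Chernoff bound, each instance fails with probability at most $\exp(-D^{0.005})$. An instance of (vi) fails with probability at most $(\rho^2D^{1.75})^h/h!\le(eD^{-0.01})^h$. By the Local Lemma we may assume that all the conditions hold.

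By (i), $G[R_g]$ has maximum degree at most $(1+\delta)d$. By (i)--(iii), each of its neighborhoods spans at most $(1-\eps+3\delta)d^2/2\le(1-\eps/2)d^2/2$ edges. Theorem \ref{thm:sparse} therefore colors $G[R_g]$ with $m_0=\lfloor(1-\gamma)(1+\delta)d/2\rfloor$ colors. Use disjoint sets of colors for different $g$, and put $m=sm_0$. Let $U_g$ consist of the vertices of $R_g$ with no rival in $R_g$, let $U=\bigcup_gU_g$, and let $\sigma_0$ be the coloring restricted to $U$. Then (b) follows from (iv).

Fix $v\in V(H)$ and take a maximal family of disjoint pairs of rivals in $R_g$ that each meet $N(v)$. Every neighbor of $v$ in $R_g\setminus U_g$ lies in one of these pairs or is a rival of a vertex that does. By (v) and (vi) there are at most $2h(1+D^{0.01})\le\delta d$ such neighbors. Hence $d_{U_g}(v)\ge\rho d_H(v)-2\delta d$. Since $d_H(v)\le D-c(v)$, $s\rho\le1/4$ and $2m\le(1-\gamma+\delta)sd$, the number of neighbors of $v$ in $H-U$ is at most
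\[
(1-s\rho)(D-c(v))+2\delta sd\le 2(\ell-m)-\tfrac34c(v)+j-(\gamma-3\delta)sd .
\]
As $sd\sim D^{8/15}$ and $j\le\sqrt D$, this proves (a).
\end{proof}

Put $L(C)=[\ell]$ for a tight cluster $C$, and $L(C)=[\ell]\setminus[m]$ for a loose one. These are the colors we will use on $C$. The next lemma is the only place where the hypothesis on small subgraphs is needed.

\begin{lem}\label{lem:special}
Each cluster $C$ contains a family $\mathcal S(C)$ of disjoint thin sets such that:
\begin{enumerate}
\item[(a)] the sets cover $O(\eps D)$ vertices in total;
\item[(b)] each set is incident with at most $\ell/100$ edges leaving $C$;
\item[(c)] at most $2(|L(C)|-|\mathcal S(C)|)$ vertices of $C$ lie in none of the sets.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=|C|-2|L(C)|=O(\eps D)$. If $r\le0$, take the empty family. Otherwise we look for a family of disjoint thin sets $T$, each of size at least three, with \emph{surplus} $\sum_T(|T|-2)$ equal to $r$. Such a family covers at most $3r$ vertices and satisfies (a) and (c). By Lemma \ref{lem:clusters}(c), a set of size three satisfies (b), because $6\xi D\le\ell/100$.

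Let $F$ be the complement of $G[C]$ and let $a$ be its average degree. If $z|C|$ edges leave $C$, then counting degrees gives $a\ge|C|-1-D+z$. If $C$ is loose, then $z\ge D^{0.55}/2$, and so $a-1\ge r-2m-j-2+z\ge r$. If $C$ is tight and $r\ge2j+3$, then $a-1\ge r-j-2\ge r/3$. In either case, take a maximal family of disjoint copies of $P_3$ in $F$, say with $t$ members. Their vertex sets are thin in $G$, and deleting them from $F$ leaves a graph of maximum degree at most one. As $\Delta(F)\le2\xi D$, we get $a|C|\le|C|+12\xi Dt$. Thus $t\ge3(a-1)\ge r$, and any $r$ of these triples will do.

It remains to consider a tight cluster with $1\le r\le2j+2$. By hypothesis, $C$ can be partitioned into $\ell$ thin sets. Those of size at least three have surplus at least $r$, and by shrinking or discarding sets we obtain a family with surplus exactly $r$. Choose such a family with as many members as possible. Let $T$ be a member with $|T|\ge4$, and let $u\in T$. If $d_F(u)>3r$, then $u$ has two $F$-neighbors $w,w'$ that are not covered by the family, and replacing $T$ by $T-u$ and $\{u,w,w'\}$ contradicts our choice. So $d_F(u)\le3r$, and $u$ has at most $j+2r+1\le5j+5$ neighbors outside $C$. Since $|T|\le r+2\le2j+4$, at most $10(j+1)(j+2)\le\ell/100$ edges join $T$ to $G-C$.
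\end{proof}

A vertex of $C$ is \emph{ordinary} if it lies in no member of $\mathcal S(C)$.

\begin{lem}\label{lem:pools}
Each cluster $C$ contains a set $P(C)$ of at least $10\theta D$ ordinary vertices, called its \emph{pool}, such that:
\begin{enumerate}
\item[(a)] each vertex of $P(C)$ has at most $\theta D$ neighbors outside $C$;
\item[(b)] each vertex outside $C$ has at least $10\theta D$ nonneighbors in $P(C)$;
\item[(c)] each $v\in V(H)$ has at most $c(v)/4+D^{0.1}$ neighbors in pools.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:clusters}(b) and \ref{lem:special}(a), all but $O(\eps D)$ vertices of $C$ are ordinary and have at most $\theta D$ neighbors outside $C$. Put each such vertex in $P(C)$ independently with probability $1/5$. By Lemma \ref{lem:clusters}(d), a vertex outside $C$ has at least $\xi D/12>40\theta D$ nonneighbors in $P(C)$ in expectation. Introduce a bad event for each bound on $|P(C)|$, for each instance of (b) in which the vertex has a neighbor in $C$, and for each instance of (c). By the Chernoff bound each has probability at most $\exp(-D^{0.05})$, so the Local Lemma applies.
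\end{proof}

\section{Coloring}

We will twice use the following theorem on independent transversals.

\begin{thm}[Haxell \cite{Haxell} 2001]\label{thm:haxell}
If $V_1,\ldots,V_t$ are disjoint nonempty sets of vertices in a graph $F$, each of size at least $2\Delta(F)$, then $F$ has an independent set containing one vertex from each $V_i$.
\end{thm}

\begin{thm}\label{thm:main}
Let $\ell$ be sufficiently large, let $j$ be an integer with $0\le j\le\sqrt{\ell}/40$, and let $\Delta(G)\le2\ell+j$. If every subgraph of $G$ with at most $2\ell+2j+2$ vertices has a $1$-improper $\ell$-coloring, then so does $G$.
\end{thm}

\begin{proof}
Take the objects provided by Lemmas \ref{lem:clusters}--\ref{lem:pools}. An edge is \emph{external} if it leaves a cluster. We will color $G$ with no monochromatic external edge. In a partial coloring, the color $i$ \emph{covers} a vertex $u$ of a cluster $C$ if $u$ has a neighbor of color $i$ outside $C$.

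The danger in coloring $H$ first is that one color may cover almost all of a cluster and so be lost to it. To prevent this, we keep a changing set of pool vertices colored as we go. A \emph{reserve} for a partial coloring $\sigma$ of $H$ is a partial coloring $\psi$ of the pools such that $\sigma\cup\psi$ satisfies the following for every cluster $C$.
\begin{enumerate}
\item[(R1)] Each color in $L(C)$ appears on $P(C)$ either twice or not at all, and no other color appears on $P(C)$.
\item[(R2)] No external edge is monochromatic.
\item[(R3)] Each color in $L(C)$ that is absent from $P(C)$ covers fewer than $\theta D$ vertices of $C$.
\end{enumerate}
A reserve remains one if we uncolor vertices of $H$. Call a reserve \emph{small} if it colors at most $\theta D$ vertices in each pool.

\smallskip\noindent\emph{Claim 1. If $\sigma$ has a reserve, then it has a small reserve.}

Take a reserve that colors as few vertices as possible. Every color appearing on $P(C)$ covers at least $\theta D$ vertices of $C$, since otherwise we could remove it from $P(C)$. As $O(\eps D^2)$ edges leave $C$, there are $O(\eps D)\le\theta D/2$ such colors.

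\smallskip\noindent\emph{Claim 2. Suppose $\sigma\cup\psi$ satisfies \textup{(R1)} and \textup{(R2)}, and let $i$ be a color. Suppose that whenever $i\in L(C)$ is absent from $P(C)$, at least $5\theta D$ vertices of $P(C)$ are uncolored and not covered by $i$. Then we can give the color $i$ to further pool vertices, preserving \textup{(R1)} and \textup{(R2)}, so that it appears on $P(C)$ whenever $i\in L(C)$.}

In each pool that needs the color $i$, choose two disjoint sets of at least $2\theta D$ uncolored and uncovered vertices. The external edges between pools form a graph of maximum degree at most $\theta D$. Apply Theorem \ref{thm:haxell} to this graph and color the transversal with $i$.

\smallskip\noindent\emph{Claim 3. The coloring $\sigma_0$ has a reserve.}

Start with all pools uncolored, and apply Claim 2 to $i=1,\ldots,m$ in turn. Only tight clusters are involved. By Lemmas \ref{lem:start}(b) and \ref{lem:pools}(b), each of their pools has at least $10\theta D-\theta D-2m\geq 5\theta D$ suitable vertices at every step. The colors outside $[m]$ cover nothing, so (R3) holds at the end.

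\smallskip\noindent\emph{Claim 4. Let $\psi$ be a small reserve for $\sigma$, let $v\in V(H)$ be uncolored, and let $i$ be a color that $\psi$ gives to no neighbor of $v$. Then $\sigma$ still has a reserve after $v$ is given the color $i$.}

Coloring $v$ preserves (R1) and (R2), and affects (R3) only for the color $i$. Suppose $i\in L(C)$ is absent from $P(C)$. The vertex $v$ has at least $10\theta D$ nonneighbors in $P(C)$. At most $\theta D$ of them are colored, and fewer than $\theta D$ were already covered by $i$. So Claim 2 applies, and it yields a reserve.

\smallskip
We now color $H$. Consider the partial colorings $\sigma$ of $H$, not necessarily $1$-improper, that agree with $\sigma_0$ on $U$, use only colors from $[\ell]\setminus[m]$ elsewhere, and have a reserve. By Claim 3 there is at least one. Choose $\sigma$ minimizing
\[
f(\sigma)=\#\{\text{monochromatic edges of }H\}+\tfrac32\,\#\{\text{uncolored vertices of }H\},
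\]
and let $\psi$ be a small reserve for it. If a vertex of $H-U$ had two neighbors of its own color, then uncoloring it would decrease $f$. So $\sigma$ is $1$-improper.

Suppose $v\in V(H)$ is uncolored. By Lemma \ref{lem:pools}(c), at least $\ell-m-c(v)/4-D^{0.1}$ colors of $[\ell]\setminus[m]$ are given by $\psi$ to no neighbor of $v$. By Lemma \ref{lem:start}(a), the number of neighbors of $v$ in $H-U$ is less than twice this. Hence one of these colors appears on at most one neighbor of $v$. Giving it to $v$ decreases $f$, and by Claim 4 there is still a reserve, a contradiction. So $\sigma$ colors all of $H$.

It remains to finish the clusters. Let $L'(C)$ be the set of colors in $L(C)$ that are absent from $P(C)$, so that $|L'(C)|\ge0.9\ell$. By (R1) and Lemma \ref{lem:special}(c), we can partition the uncolored vertices of $C$ into exactly $|L'(C)|$ \emph{units}, each of which is either a member of $\mathcal S(C)$ or a possibly empty set of at most two vertices. Every unit is thin and is incident with at most $\ell/100$ external edges. Two units are \emph{adjacent} if an external edge joins them. A unit is \emph{$i$-blocked} if $i$ covers one of its vertices under $\sigma\cup\psi$. By (R3), for each $i\in L'(C)$ at most $\ell/100$ units of $C$ are $i$-blocked.

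Color as many units as possible so that the colored units of each cluster $C$ have distinct colors from $L'(C)$ and no external edge is monochromatic. If all units are colored, we are done. So suppose a cluster $C_0$ has an uncolored unit $T_0$, and let $i\in L'(C_0)$ be unused on $C_0$.

We may assume that $T_0$ is not $i$-blocked. Indeed, all but at most $2\ell/100$ units $T$ of $C_0$ are not $i$-blocked and are either uncolored or have a color that covers no vertex of $T_0$. Choose such a $T$, transfer its color (if any) to $T_0$, and let $T$ take the role of $T_0$.

For each cluster $C$ in which some unit $T_C$ has color $i$, let $V_C$ be the set of units $T\ne T_C$ of $C$ such that
\begin{itemize}
\item $T$ is not $i$-blocked and is not adjacent to $T_0$, and
\item $T$ is uncolored or has a color that covers no vertex of $T_C$.
\end{itemize}
Then $|V_C|\ge0.9\ell-1-3\ell/100\ge\ell/2$. By Theorem \ref{thm:haxell} we can choose pairwise nonadjacent units $T_C'\in V_C$. Interchange the colors of $T_C$ and $T'_C$ for every such $C$, leaving $T_C$ uncolored if $T_C'$ was uncolored, and give $T_0$ the color $i$.

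The units that now have color $i$ are pairwise nonadjacent and not $i$-blocked. The only other units to receive new colors are the $T_C$. They are pairwise nonadjacent because they previously had the same color, and the new color of $T_C$ covered none of its vertices. So no external edge is monochromatic, and one more unit is colored than before. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:brooks}
Let $\ell$ be sufficiently large and $\Delta(G)\le2\ell$. Then $\chi_1(G)\le\ell$ if and only if $G$ contains neither $A_\ell$ nor $B_\ell$ as a subgraph.
\end{cor}

\begin{proof}
A set of three vertices is thin exactly when it contains a $P_3$ in the complement. A set of four vertices is thin exactly when it contains a $4$-cycle in the complement. So $A_\ell$ has no thin triple, and $\chi_1(A_\ell)>\ell$. The net has no $4$-cycle, and each of its copies of $P_3$ uses at least two vertices of the triangle. So $\ell$ disjoint thin sets cover at most $2\ell+1$ vertices of $B_\ell$, and $\chi_1(B_\ell)>\ell$.

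Conversely, suppose $\chi_1(G)>\ell$. Let $J$ be a smallest induced subgraph with $\chi_1(J)>\ell$, and let $F$ be its complement. By Theorem \ref{thm:main}, $J$ has $2\ell+1$ or $2\ell+2$ vertices. In the first case $F$ has no $P_3$, so $J$ contains $A_\ell$.

In the second case $F$ has no isolated vertex, because $\Delta(J)\le2\ell$. Since $\chi_1(J)>\ell$, it has no $4$-cycle and no two disjoint copies of $P_3$. By the minimality of $J$, no vertex of $F$ meets every $P_3$. Hence exactly one component $F_0$ contains a $P_3$, the other components are edges, and $F_0$ has even order. We show that $F_0$ is the net, so that $J=B_\ell$.

A connected graph on four vertices with no $4$-cycle has a vertex meeting every $P_3$. So $F_0$ has at least six vertices and is not a star. A longest path $P$ in $F_0$ therefore has four or five vertices. Suppose $P=abcd$. By the maximality of $P$, every other vertex is a leaf attached to $b$ or $c$. There are no two disjoint copies of $P_3$, so we may assume that all are attached to $b$. Then $ac$ and $ad$ are not edges, again by maximality, and $b$ meets every $P_3$, a contradiction.

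Thus $P=abcde$. None of $a,b,d,e$ has a neighbor off $P$, so $c$ has a neighbor $w$ off $P$. There is a $P_3$ avoiding $c$, and it must meet $P$, so some edge joins $\{a,b\}$ to $\{d,e\}$. Each of $ad$, $ae$ and $be$ would give a path on six vertices starting at $w$. Hence this edge is $bd$. No $P_3$ is disjoint from $abd$, and none is disjoint from $edb$. It follows that $w$ is a leaf and that the only neighbors of $c$ are $b$, $d$ and $w$. So $F_0$ is the net.
\end{proof}

\begin{cor}\label{cor:complexity}
Fix a sufficiently large $\ell$ and an integer $D$. Deciding whether a graph with $\Delta(G)\le D$ has $\chi_1(G)\le\ell$ takes linear time if $D\le2\ell+\sqrt\ell/40$, and is NP-complete if $D\ge2\ell+3\sqrt\ell$.
\end{cor}

\begin{proof}
In the first case, Theorem \ref{thm:main} shows that it is enough to examine the connected induced subgraphs with at most $3\ell$ vertices. Each vertex lies in a bounded number of these.

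In the second case, membership in NP is clear. Proper $\ell$-colorability is NP-complete for graphs of maximum degree at most $\ell+\lceil\sqrt\ell\rceil-1\le 2\ell$ by \cite{EHK}, and we reduce from this problem using gadgets like those in \cite{CHS,MR14}. Let $F$ be such a graph and put $j=\lceil3\sqrt\ell\rceil$. For each $v\in V(F)$, take a clique $Q_v$ of size $2\ell-2$ joined to an independent set $I_v$ of size $j+3$. Choose $\lfloor(j+3)/2\rfloor$ disjoint pairs in $I_v$. For each edge $uv$ of $F$, add all four edges between a pair in $I_u$ and a pair in $I_v$. Since $\lfloor(j+3)/2\rfloor\lfloor(j+2)/2\rfloor\ge2\ell$, we can do this using each pair at most $\lfloor(j+2)/2\rfloor$ times. The resulting graph $G$ has maximum degree $2\ell+j\le D$.

A proper $\ell$-coloring of $F$ gives a $1$-improper $\ell$-coloring of $G$: give $I_v$ the color of $v$ and use each other color twice on $Q_v$. Conversely, take a $1$-improper $\ell$-coloring of $G$. A color that appears on $Q_v$ appears at most twice on $Q_v\cup I_v$, and this set has more than $2\ell$ vertices. So some color is absent from $Q_v$, every other color appears twice on $Q_v$, and $I_v$ is monochromatic. No $4$-cycle is monochromatic, so the colors of the sets $I_v$ form a proper coloring of $F$.
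\end{proof}

\begin{question}
Does Corollary \ref{cor:brooks} hold for every $\ell\ge5$? For fixed $k\ge2$ and large $\ell$, is $k$-improper $\ell$-colorability of graphs with maximum degree $(k+1)\ell$ also determined by finitely many forbidden subgraphs?
\end{question}

\end{document}
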